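\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=0pt}
\setlist[enumerate,1]{label=\upshape(\arabic*),ref=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Weakly o-minimal counterexamples to Simon's\\ conjecture in finite dp-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon conjectured several finiteness properties of finitely homogeneous NIP structures, and remarked that the conjecture could also be posed for all $\omega$-categorical structures of finite dp-rank. We show that this wider form is false, already in dp-rank one. Up to bi-interpretability there are continuum many $\omega$-categorical weakly o-minimal structures, and no countable family of $\omega$-categorical structures interprets them all.

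Requiring a finite language does not repair the conjecture. We construct a finitely axiomatizable, $\omega$-categorical, weakly o-minimal structure whose automorphism group has continuum many orbits on the space of $1$-types, and which is not interpretable in any finitely homogeneous structure. It is made of ultrametric spaces, some of whose distances are again points of the structure.
\end{abstract}

\tableofcontents

\section{Introduction}

A countable structure $M$ is \emph{$\omega$-categorical} if $\Aut(M)$ has finitely many orbits on $M^n$ for every $n$. It is \emph{finitely homogeneous} if its language is finite and relational and all isomorphisms between finite substructures extend to automorphisms. A linearly ordered structure is \emph{weakly o-minimal} if each of its definable subsets, with parameters, is a finite union of convex sets. An $\omega$-categorical weakly o-minimal structure has a weakly o-minimal theory, so it has dp-rank one~\cite{DGL} and is distal~\cite{Sdistal}.

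\begin{ex}
\begin{enumerate}
\item The order $(\Q,<)$ has all three properties. So does its lexicographic square, expanded by the relation of having the same first coordinate.
\item A countably infinite vector space over a finite field is $\omega$-categorical of dp-rank one. By a theorem of Macpherson~\cite{Mac}, it is not interpretable in a finitely homogeneous structure.
\end{enumerate}
\end{ex}

Several tame classes of $\omega$-categorical structures are known to be small. The $\omega$-stable ones are quasi-finitely axiomatizable, that is, axiomatized in a finite language by one sentence together with axioms of infinity \cite{CHL,AZ,Hr}. The o-minimal ones were classified by Pillay and Steinhorn~\cite{PS}. Simon~\cite{S} classified the primitive unstable NIP structures of thorn-rank one, and Onshuus and Simon~\cite{OS} went on to finitely homogeneous rosy NIP structures.

In \cite[Conjecture~8.1]{S}, Simon proposed that every finitely homogeneous NIP structure $M$ has the following properties.
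\begin{enumerate}[label=(S\arabic*)]
\item $\Aut(M)$ acts oligomorphically on the space of types $S_1(M)$.
\item $M$ is interpretable in a distal finitely homogeneous structure.
\item $M$ is bi-interpretable with a quasi-finitely axiomatizable structure.
\item If $M$ is not distal, then it is not finitely axiomatizable.
\end{enumerate}
The underlying expectation is that there are only countably many such structures. Directly after the conjecture he notes that it could also be stated for $\omega$-categorical structures with polynomially many types over finite sets, or under the a priori weaker hypothesis of finite dp-rank. We are concerned with the last form. Vector spaces show that (S2) cannot hold there verbatim, but they satisfy (S1) and (S3). The problem is thus whether finite dp-rank implies (S1), (S3) and countability, and whether (S2) holds when algebraic closure is small.

Some hypothesis beyond NIP is needed for countability. Using Hrushovski's construction, Bodirsky, Bradley-Williams, Hrushovski and Spiess~\cite{BBHS} recently obtained continuum many stable $\omega$-categorical graphs with distinct ages. Our examples are at the opposite, distal, end of NIP, and their dp-rank is as small as possible.

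The closest earlier work is that of Herwig, Macpherson, Martin, Nurtazin and Truss~\cite{HMMNT}. They build $\omega$-categorical weakly o-minimal structures from valued sets, and raise the arity by putting further structure on the set of values. The iteration in Section~\ref{sec:towers} follows their idea, and we do not claim it as new. Our main construction is the one in Section~\ref{sec:folded}, which achieves unbounded iteration with four relations. Trees carrying further trees at their nodes also occur in the theory of Jordan groups~\cite{BM,ABM}. The use of iterated trees to destroy indiscernibles goes back to the stepping-up method of Erd\H{o}s, Hajnal and Rado~\cite{EHR}, and in NIP theories to Kaplan and Shelah~\cite{KS}.

\subsection{Summary of the results}

Interpretations may use finitely many parameters; bi-interpretations are without parameters.

\begin{theorem}\label{thm:A}
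\begin{enumerate}
\item For every countable family of $\omega$-categorical structures there is an $\omega$-categorical weakly o-minimal structure, with trivial algebraic closure, that is not interpretable in any member of the family.
\item There are $2^{\aleph_0}$ pairwise non-bi-interpretable $\omega$-categorical weakly o-minimal structures.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
There is an $\omega$-categorical weakly o-minimal structure $\F$ in a finite relational language such that:
\begin{enumerate}
\item the theory of $\F$ is finitely axiomatizable, and the algebraic closure of $n$ points has at most $1+\binom n2$ points;
\item $\Aut(\F)$ has $2^{\aleph_0}$ orbits on $S_1(\F)$;
\item $\F$ is not interpretable in any finitely homogeneous structure, whether NIP or not.
\end{enumerate}
\end{theorem}

There are only countably many quasi-finitely axiomatizable structures, so Theorem~\ref{thm:A} refutes (S3) in finite dp-rank. Theorem~\ref{thm:B} refutes (S1) and (S2) even for finitely axiomatizable structures. We prove nothing about (S4), about the original conjecture, or about its form for polynomially many types; see Remark~\ref{rem:types}.

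\medskip\noindent
\textbf{Preliminaries (Section~\ref{sec:prelim}).} We describe one-point extensions and gaps in ordered ultrametric spaces.

\medskip\noindent
\textbf{Towers (Section~\ref{sec:towers}).} We let the distances of each space be the points of the next. Since $n$ points have at most $n-1$ distances, a tuple sees only finitely many floors. This gives Theorem~\ref{thm:A}.

\medskip\noindent
\textbf{The folded tower (Section~\ref{sec:folded}).} We attach two floors to each ball of a single space, and take as the last distances the points to the right of that ball. A new point then starts a cascade of further points. The cascade moves to the right and can pass only through balls that already branch, so it stops. This gives Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

By a \emph{dense order} we mean a nonempty dense linear order without endpoints. ``Increasing'' means strictly increasing, while ``monotone'' and ``between'' are meant in the weak sense. We write $x\equiv_A y$ if some automorphism fixes $A$ pointwise and sends $x$ to $y$. An ordered $\omega$-categorical structure is weakly o-minimal as soon as every finite set lies in a finite set $A$ for which all classes of $\equiv_A$ on points are convex.

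\subsection{Ordered ultrametric spaces}

\begin{df}
An \emph{ordered ultrametric space} is a triple $(X,d,D)$, where $X$ and $D$ are linear orders and $d$ maps two-element subsets of $X$ to $D$ so that
\[
d(x,z)=\max\{d(x,y),d(y,z)\}\qquad\text{whenever }x<y<z.
\]
We set $d(x,x)=0$, a new element below $D$. The space is \emph{rich} if $X\ne\emptyset$, $D$ is a dense order, and:
\begin{enumerate}[label=(R\arabic*)]
\item for all $a\in X$ and $r\in D$ there are $b<a<c$ with $d(b,a)=d(a,c)=r$;
\item for all $a<b$ there is $c$ with $a<c<b$ and $d(a,c)=d(c,b)$.
\end{enumerate}
\end{df}

The displayed identity implies the ultrametric inequality and the convexity of balls. In a rich space, $X$ is a dense order and $d$ is onto $D$.

For a countable dense order $D$, consider the finitely supported maps $D\to\Q$. Let the distance of two maps be the largest argument at which they differ, and order them by their values there. This is a countable rich space. It is the generic convexly ordered two-sorted ultrametric space of Barto\v{s}, Kubi\'s, Kwiatkowska and Malicki~\cite{BKKM}, and Lemma~\ref{lem:ext} below is a form of its extension property. As all countable dense orders are isomorphic, we obtain:
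\begin{equation}\label{eq:exist}
\text{for all countable dense orders $X,D$ there is a rich space $(X,d,D)$.}
\end{equation}

Let $A\subseteq X$ be finite. We write $d[A]$ for the set of its nonzero distances. If $A\ne\emptyset$, a point $x\notin A$ has one or two neighbours in $A$ with respect to the order. Its \emph{anchor} $a(x)$ over $A$ is the neighbour at the smaller distance, or the left one in case of a tie. Its \emph{radius} over $A$ is $\rho(x)=d(x,a(x))$. A \emph{cell} over $A$ consists of all points with a given anchor that lie on a given side of it.

\begin{lemma}\label{lem:cells}
Let $A$ be a nonempty finite subset of an ordered ultrametric space.
\begin{enumerate}
\item For $x\notin A$ and $b\in A$ we have $d(x,b)=\max\{\rho(x),d(a(x),b)\}$. Consequently $d[A\cup\{x\}]=d[A]\cup\{\rho(x)\}$ and $|d[A]|\le|A|-1$.
\item Every cell is convex, and $\rho$ is monotone on it.
\end{enumerate}
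\end{lemma}

\begin{proof}
Put $a=a(x)$. If $b$ is on the same side of $x$ as $a$, the formula is the defining identity. Otherwise let $a'$ be the other neighbour of $x$. Then $d(x,b)\ge d(x,a')\ge\rho(x)$, so $d(a,b)=\max\{\rho(x),d(x,b)\}=d(x,b)$, and the formula holds again.

For (2), let $x$ move to the right without crossing a point of $A$. Its distance to the left neighbour does not decrease, and its distance to the right neighbour does not increase.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $A\ne\emptyset$ be a finite subset of an ordered ultrametric space, let $x\notin A$, and let $(X^*,d,D^*)$ be rich. Suppose that $f\colon A\to X^*$ and $h\colon d[A]\cup\{\rho(x)\}\to D^*$ are increasing and that $d(f(a),f(b))=h(d(a,b))$ for distinct $a,b\in A$. Then $f$ extends to $A\cup\{x\}$ with the same properties, and there are infinitely many choices for $f(x)$.
\end{lemma}

\begin{proof}
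If $x$ has two neighbours $a<b$ with $d(a,x)=d(x,b)$, choose $y$ by (R2) applied to $f(a)<f(b)$. Otherwise let $a=a(x)$, and use (R1) to choose $y$ at distance $h(\rho(x))$ from $f(a)$, on the side on which $x$ lies from $a$. If $x$ has a second neighbour $b$, then $h(\rho(x))<d(f(a),f(b))$, so $y$ is strictly between $f(a)$ and $f(b)$.

In both cases $y$ has anchor $f(a)$ and radius $h(\rho(x))$ over $f[A]$. By Lemma~\ref{lem:cells}(1) we may put $f(x)=y$. Any $y'$ with $d(y,y')<h(\rho(x))$ serves equally well.
\end{proof}

\subsection{Gaps}

A \emph{gap} of a linear order is a partition $(L,R)$ into nonempty sets with $L<R$ such that $L$ has no maximum and $R$ has no minimum. Every countable dense order has gaps.

Let $(X,d,D)$ be rich, let $a\in X$, and let $\gamma=(I,J)$ be a gap of $D$. The set $\{x: d(a,x)\in I\cup\{0\}\}$ is convex. We call the cut of $X$ at its right end a \emph{$+$-lift} of $\gamma$, and the cut at its left end a \emph{$-$-lift} of $\gamma$.

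\begin{lemma}\label{lem:lift}
For $\sigma\in\{+,-\}$, every $\sigma$-lift of $\gamma$ is a gap of $X$, and it determines both $\sigma$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $(L,R)$ be the $+$-lift at $a$, so $R=\{y>a: d(a,y)\in J\}$. To the right of $a$, the map $d(a,\cdot)$ is monotone and onto $D$. Hence $(L,R)$ is a gap. For $x\in L$ and $y\in R$ we have $d(x,y)\ge d(a,y)$, and so
\[
J=\{d(x,y): x\in L,\ y\in R\}.
\]
This recovers $\gamma$, and the same formula holds for a $-$-lift.

The set $L$ has a nonempty final segment with all nonzero distances in $I$, namely its part from $a$ onwards. The set $R$ has no such initial segment. Indeed, given $y\in R$, take $y'\in R$ with $d(a,y')<d(a,y)$; then $y'<y$ and $d(y',y)=d(a,y)\in J$. For a $-$-lift the two sides exchange roles, so the sign is determined.
\end{proof}

\section{Towers}\label{sec:towers}

Fix a sequence $c=(c_k)_{k\in\N}$ of positive integers with $c_0=1$.

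\begin{df}
A \emph{$c$-tower} consists of countable linear orders $Y_k$, $k\in\N$, with the following structure. Each $Y_k$ is the concatenation of $c_k$ dense orders, its \emph{pieces}. The last piece is denoted by $X_k$, and it carries a rich space $(X_k,d_k,Y_{k+1})$.
\end{df}

Towers exist, since by \eqref{eq:exist} the maps $d_k$ can be chosen independently of each other. A finite set $A=\bigsqcup_k A_k$, with $A_k\subseteq Y_k$, is \emph{closed} if $d_k[A_k\cap X_k]\subseteq A_{k+1}$ for all $k$. By Lemma~\ref{lem:cells}(1), every finite set generates a finite closed set. The one generated by $n$ points of $X_0$ satisfies
\begin{equation}\label{eq:size}
|A_k|\le\max\{n-k,0\}.
\end{equation}
Isomorphisms are required to preserve the pieces, the orders and the maps~$d_k$.

\subsection{Homogeneity and convexity of orbits}

\begin{lemma}\label{lem:towerhom}
Every isomorphism between closed subsets of two $c$-towers extends to an isomorphism of the towers.
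\end{lemma}

\begin{proof}
Let $f$ be defined on $A$, and let $x\in Y_k\setminus A_k$. We extend $f$ to a closed set obtained by adding $x$ and some elements of the orders $Y_j$ with $j>k$. Back-and-forth then finishes the proof.

If $x\notin X_k$ or $A_k\cap X_k=\emptyset$, then $A\cup\{x\}$ is closed, and the density of the piece of $x$ provides an image. This covers all large $k$, so we may use downward induction on $k$. In the remaining case let $\rho(x)$ be the radius over $A_k\cap X_k$. First add $\rho(x)$ to the domain, which does not change $A_k$. Then apply Lemma~\ref{lem:ext}.
\end{proof}

\begin{lemma}\label{lem:towerconvex}
If $A$ is closed, then all classes of $\equiv_A$ on each $Y_k$ are convex.
\end{lemma}

\begin{proof}
Let $x<y<z$ in $Y_k$ with $x\equiv_A z$. The three elements lie in one piece and in one interval of the complement of $A_k$. If $x\notin X_k$ or $A_k\cap X_k=\emptyset$, then fixing $A$ and sending $x$ to $y$ is an isomorphism of closed sets, and Lemma~\ref{lem:towerhom} applies. Again this starts a downward induction on $k$.

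Otherwise $x$ and $z$ lie in one cell over $A_k\cap X_k$. By Lemma~\ref{lem:cells}(2), $y$ lies in that cell too, and $\rho(y)$ is between $\rho(x)$ and $\rho(z)$. As $\rho(x)\equiv_A\rho(z)$, induction gives $\rho(x)\equiv_A\rho(y)$. Moving $x$ by an automorphism over $A$, we may assume that $\rho(x)=\rho(y)$.

Let $A'$ be the closed set generated by $A$ and this radius; then $A'_k=A_k$. By Lemma~\ref{lem:cells}(1), fixing $A'$ and sending $x$ to $y$ is an isomorphism of closed sets.
\end{proof}

Let $M_c$ be the structure on $X_0$ with one relation for each orbit of the automorphism group of the tower on tuples from $X_0$. Let $o_c(n)$ be the number of orbits of increasing $n$-tuples.

\begin{prop}\label{prop:Mc}
The structure $M_c$ is $\omega$-categorical and weakly o-minimal, its algebraic closure is trivial, and for $n\ge1$,
\[
c_{n-1}\le o_c(n)\le\prod_{k<n}(nc_k)^n.
\]
\end{prop}

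\begin{proof}
Let $A$ be generated by $n$ points of $X_0$. To describe $A$ up to isomorphism, it suffices to record for each $k<n$ the piece of each element of $A_k$, and the position in $A_{k+1}$ of each distance between consecutive elements of $A_k\cap X_k$. Together with \eqref{eq:size} and Lemma~\ref{lem:towerhom}, this gives the upper bound, and hence $\omega$-categoricity. Weak o-minimality follows from Lemma~\ref{lem:towerconvex}. By the last clause of Lemma~\ref{lem:ext}, each point of $X_0\setminus A_0$ has infinitely many conjugates over $A$.

For the lower bound, let $r_1,\dots,r_m\in Y_{k+1}$ be distinct. By (R1) there are $x_0<\dots<x_m$ in $X_k$ with $d_k(x_{i-1},x_i)=r_i$. Their set of distances is exactly $\{r_1,\dots,r_m\}$. Start from any $y\in Y_{n-1}$ and repeat this step $n-1$ times. We obtain $n$ points of $X_0$ generating a closed set with $A_{n-1}=\{y\}$. The piece of $y$ is an invariant of their orbit.
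\end{proof}

\subsection{Interpretations}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) List the family as $N_0,N_1,\dots$, and let $u_i(n)$ be the number of orbits of $\Aut(N_i)$ on $n$-tuples. If $M_c$ is interpreted in $N_i$ on $m$-tuples using $p$ parameters, then $o_c(n)\le u_i(mn+p)$ for all $n$. Choose
\[
c_{n-1}>\max_{i\le n}u_i(n^2)\qquad(n\ge2).
\]
By Proposition~\ref{prop:Mc}, for all $i,m,p$ the inequality fails when $n$ is large.

(2) Choose $c$ recursively. At step $n\ge2$, let $c_{n-1}$ be either $1$ or $1+n^n\prod_{k<n-1}(nc_k)^n$. By Proposition~\ref{prop:Mc}, the two choices give different values of $o_c(n)$, whatever is chosen later. We obtain $2^{\aleph_0}$ distinct functions $o_c$.

Bi-interpretable $\omega$-categorical structures have topologically isomorphic automorphism groups~\cite{AZ}. Since $\Aut(M_c)$ is transitive, $o_c$ is determined by this group together with one open subgroup, a point stabilizer. The automorphism group of an $\omega$-categorical structure has only countably many open subgroups, each being a finite union of double cosets of the stabilizer of a tuple. Thus a bi-interpretability class accounts for only countably many functions $o_c$.
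\end{proof}

\section{The folded tower}\label{sec:folded}

Let $(X,d,D)$ be rich. From now on, a \emph{ball} is a set $B=\{x: d(a,x)\le r\}$ with $a\in X$ and $r\in D$. By (R1), $r$ is the largest distance in $B$. The \emph{classes} of $B$ are the classes of the equivalence relation $d(x,y)<r$ on $B$. They are convex, and by (R1) and (R2) they form a dense order $R_B$. The points to the right of $B$ also form a dense order, denoted by $X_{>B}$. For $x\ne y$, let $B(x,y)$ be the unique ball in which $x$ and $y$ lie in different classes.

\begin{df}
A \emph{folded tower} is a rich space $(X,d,D)$ together with, for every ball $B$, a linear order $E_B$ and two rich spaces
\[
(R_B,d_B,E_B)\qquad\text{and}\qquad(E_B,e_B,X_{>B}).
\]
\end{df}

Countable folded towers exist by \eqref{eq:exist}, as no compatibility between different balls is required.

For $x\ne y$ and $B=B(x,y)$, let $\eps(x,y)\in E_B$ be the $d_B$-distance between the classes of $x$ and $y$. Define a partial operation on $X$ by
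\[
g(x,y,z,w)=e_B\bigl(\eps(x,y),\eps(z,w)\bigr)
\]
whenever $B=B(x,y)=B(z,w)$ and $\eps(x,y)\ne\eps(z,w)$. We regard a folded tower as the structure on $X$ with the following four relations:
\begin{itemize}
\item $x<y$;
\item $d(x,y)\le d(z,w)$;
\item $B(x,y)=B(z,w)$ and $\eps(x,y)\le\eps(z,w)$, where $x\ne y$ and $z\ne w$;
\item $g(x,y,z,w)=v$.
\end{itemize}
The order $D$, the set of balls, and the disjoint unions of the $R_B$ and of the $E_B$ are quotients of the set of pairs of distinct points. The relevant equivalence relations, orders and metrics are given by fixed formulas. Therefore being a folded tower is expressed by a single first-order sentence.

\subsection{Cascades}

For finite $A\subseteq X$ and a ball $B$, let $R_B(A)$ be the set of classes of $B$ that meet $A$, and put $E_B(A)=d_B[R_B(A)]$. We say that $B$ \emph{branches} in $A$ if $|R_B(A)|\ge2$, or equivalently $E_B(A)\ne\emptyset$. The finite set $A$ is \emph{closed} if it is closed under $g$, that is, if $e_B[E_B(A)]\subseteq A$ for every $B$.

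Let $A\ne\emptyset$ be closed and let $x\notin A$. We attach the following data to $x$ over $A$.
\begin{itemize}
\item $B_x$ is the ball around $x$ of radius $\rho(x)$, and $K_x$ is the class of $x$ in $B_x$. By Lemma~\ref{lem:cells}(1), $B_x$ meets $A$ and $K_x$ does not.
\item $\eps_x\in E_{B_x}$ is the radius of $K_x$ over $R_{B_x}(A)$.
\item If $B_x$ branches in $A$ and $\eps_x\notin E_{B_x}(A)$, then $x'\in X_{>B_x}$ is the radius of $\eps_x$ over $E_{B_x}(A)$. Otherwise $x'$ is undefined.
\end{itemize}
Call $x$ \emph{terminal} if $x'$ is undefined or belongs to $A$. The balls containing $x$ form a chain, and so:
\begin{equation}\label{eq:only}
\begin{minipage}{0.82\textwidth}
A ball $B\ne B_x$ containing $x$ either lies inside $K_x$, or has a class containing all of $B_x$.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:cascade}
Let $A\ne\emptyset$ be closed, with $b$ branching balls, and let $x\notin A$. Put $x_0=x$, and put $x_{i+1}=x_i'$ as long as $x_i$ is not terminal, all data being taken over $A$. Then the sequence ends at some $x_m$ with $m\le b$, and $x_j>B_{x_i}$ whenever $i<j$. Each set
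\[
A^i=A\cup\{x_i,\dots,x_m\}\qquad(0\le i\le m)
\]
is closed and has at most $b+1$ branching balls.
\end{lemma}

We call $x_0,\dots,x_m$ the \emph{cascade} of $x$ over $A$.

\begin{proof}
Write $B_i=B_{x_i}$ and $K_i=K_{x_i}$. Since $x_i\in B_i<x_{i+1}$, the sequence increases, and $x_j>B_i$ for $j>i$. In particular the balls $B_i$ are distinct. If $x_i$ is not terminal, then $B_i$ branches in $A$. Hence $m\le b$.

The sets $K_i$ are pairwise disjoint. Indeed, let $i<j$. If $K_i$ and $K_j$ meet, then one contains the other. We have $K_j\not\subseteq K_i$, since $x_j\notin B_i$. And $K_i\subsetneq K_j$ would give $B_i\subseteq K_j$, whereas $B_i$ meets $A$ and $K_j$ does not.

By \eqref{eq:only}, a ball that misses $A$ therefore contains at most one point of $A^i$. For a ball $B$ that meets $A$, \eqref{eq:only} gives $R_B(A^i)=R_B(A)$, except when $B=B_j$ with $j\ge i$. In that case $R_B(A^i)=R_B(A)\cup\{K_j\}$. So only $B_m$ can be a new branching ball.

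Let $B=B_j$ with $j\ge i$. By Lemma~\ref{lem:cells}(1), $E_B(A^i)=E_B(A)\cup\{\eps_{x_j}\}$. If $x_j'$ is undefined, this set is a singleton or equals $E_B(A)$, so it has no new $e_B$-distance. If $x_j'$ is defined, it is the only possible new $e_B$-distance, again by Lemma~\ref{lem:cells}(1), and it belongs to $A^i$. Hence $A^i$ is closed.
\end{proof}

\subsection{Homogeneity and convexity of orbits}

\begin{prop}\label{prop:hom}
Every isomorphism between closed subsets of two countable folded towers extends to an isomorphism of the folded towers.
\end{prop}

\begin{proof}
Let $f\colon A\to A^*$ be such an isomorphism. Stars will refer to the second structure. By Lemma~\ref{lem:cascade}, any point can be reached from a nonempty closed set by adding one point at a time through closed sets. For back-and-forth it thus suffices to treat $x\notin A$ such that $A\cup\{x\}$ is closed, and to extend $f$ so that its range is closed. Singletons are closed and isomorphic, so assume $A\ne\emptyset$. Note that $x$ is terminal.

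The map $f$ induces an increasing map $h\colon d[A]\to D^*$. Extend $h$ to $\rho(x)$, using density. Put $a=a(x)$ and $B=B_x$, and let $B^*$ be the ball around $f(a)$ of radius $h(\rho(x))$. A point of $A$ lies to the left of $B$, in $B$, or to the right of $B$ exactly when its image lies so with respect to $B^*$. Moreover, $f$ induces increasing bijections
\[
f_R\colon R_B(A)\to R_{B^*}(A^*),\qquad f_E\colon E_B(A)\to E_{B^*}(A^*).
\]
The pair $(f_R,f_E)$ carries $d_B$ to $d_{B^*}$, and the pair $(f_E,f)$ carries $e_B$ to $e_{B^*}$.

We first extend $f_E$ to $\eps_x$, if it is not yet defined there. If $E_B(A)$ is empty, any value will do. Otherwise $x'$ is defined and lies in $A$, and $f(x')>B^*$. So Lemma~\ref{lem:ext} applies in $(E_{B^*},e_{B^*},X^*_{>B^*})$. Next, Lemma~\ref{lem:ext} in $(R_{B^*},d_{B^*},E_{B^*})$ extends $f_R$ to $K_x$. Let $f(x)$ be any point of the class $f_R(K_x)$.

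The relations between $x$ and $A\cap B$, as well as all new values of $d_B$ and $e_B$, are preserved by construction. In every ball properly containing $B$, the points $x$ and $a$ share a class. The same holds for $f(x)$ and $f(a)$ in every ball properly containing $B^*$. By \eqref{eq:only}, the extended map is an isomorphism and its range is closed.
\end{proof}

In particular, there is only one countable folded tower up to isomorphism. We denote it by $\F$.

\begin{prop}\label{prop:cat}
The structure $\F$ is $\omega$-categorical and finitely axiomatizable. The algebraic closure of $n$ points has at most $1+\binom n2$ points.
\end{prop}

\begin{proof}
The sentence defining folded towers has no finite model and exactly one countable model. This gives the first assertion.

Add $n$ points one by one, each with its cascade. By Lemma~\ref{lem:cascade}, after $j\ge1$ steps we have a closed set with at most $j-1$ branching balls, and the next step adds at most $j$ points. So the given points lie in a closed set $A$ of size at most $1+\binom n2$.

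Let $x\notin A$. All points $y$ of the infinite set $K_x$ have the same cascade as $x$, apart from the first term. Fixing $A$ and the later terms, and sending $x$ to $y$, is an isomorphism of closed sets. By Proposition~\ref{prop:hom}, $x$ is not algebraic over $A$.
\end{proof}

\begin{prop}\label{prop:womin}
The structure $\F$ is weakly o-minimal.
\end{prop}

\begin{proof}
Fix a nonempty closed $A$. Suppose that $x\equiv_A z$ and that $y$ is between $x$ and $z$. We show that $x\equiv_A y$. This is trivial for $x\in A$. For $x\notin A$ we use induction on the length of the cascade of $x$.

By Lemma~\ref{lem:cells}(2), the points $x,y,z$ lie in one cell, with anchor $a$ say, and $\rho(y)$ is between $\rho(x)$ and $\rho(z)$. So the three radii have the same order type over $d[A]$. Note that $B_x$ branches in $A$ if and only if $\rho(x)=d(a,b)$ for some $b\in A$.

Suppose first that $B_x$ does not branch in $A$. Then neither does $B_y$, and the sets $A\cup\{x\}$ and $A\cup\{y\}$ are closed. In each of them the new branching ball has exactly two occupied classes. By Lemma~\ref{lem:cells}(1) and \eqref{eq:only}, fixing $A$ and sending $x$ to $y$ is an isomorphism, and Proposition~\ref{prop:hom} applies.

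Now suppose that $B=B_x$ branches in $A$. Then $\rho(x)\in d[A]$, so the three radii coincide and $B_y=B_z=B$. Automorphisms over $A$ preserve $B$ and fix $R_B(A)$ and $E_B(A)$ pointwise. By Lemma~\ref{lem:cells}(2) in $R_B$, the classes $K_x,K_y,K_z$ lie in one cell over $R_B(A)$, and $\eps_y$ is between $\eps_x$ and $\eps_z$. We define a closed set $A'\supseteq A$ according to two cases.

If $\eps_x\in E_B(A)$, then $\eps_x=\eps_z=\eps_y$. We put $A'=A$.

Otherwise, by Lemma~\ref{lem:cells}(2) in $E_B$, the elements $\eps_x,\eps_y,\eps_z$ lie in one cell over $E_B(A)$, and $y'$ is between $x'$ and $z'$. We have $x'\equiv_A z'$, and $x'$ either lies in $A$ or has a shorter cascade than $x$. Hence $x'\equiv_A y'$. Moving $x$ by an automorphism over $A$, which preserves all the cells just mentioned, we may assume that $x'=y'$. Let $A'$ consist of $A$ and the common terms $x_1,\dots,x_m$ of the two cascades.

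In both cases $A'\cup\{x\}$ and $A'\cup\{y\}$ are closed and $A'\cap B=A\cap B$, by Lemma~\ref{lem:cascade}. By Lemma~\ref{lem:cells}(1), the assignments $K_x\mapsto K_y$ and $\eps_x\mapsto\eps_y$ preserve the orders and metrics over $R_B(A)$ and $E_B(A)$. Together with \eqref{eq:only}, this shows that fixing $A'$ and sending $x$ to $y$ is an isomorphism. So $x\equiv_A y$ by Proposition~\ref{prop:hom}.
\end{proof}

\subsection{Orbits on the space of types}

\begin{prop}\label{prop:orbits}
The group $\Aut(\F)$ has $2^{\aleph_0}$ orbits on $S_1(\F)$.
\end{prop}

\begin{proof}
Let $\gamma$ be a gap of $X$ and let $\sigma\in\{+,-\}$. Take $u<v$ in the left part of $\gamma$, and a ball $B$ around $u$ of radius less than $d(u,v)$. Then $\gamma$ restricts to a gap of $X_{>B}$. Take a $+$-lift of it to $E_B$, and then a $\sigma$-lift of the result to $R_B$. This gap of $R_B$ determines a gap $\delta$ of $X$. Any gap obtained in this way will be called a \emph{$\sigma$-predecessor} of $\gamma$.

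The gap $\delta$ determines $B$ as the smallest ball meeting both of its sides. Indeed, such a ball is convex, so it meets two classes of $B$ and hence contains $B$. By two applications of Lemma~\ref{lem:lift}, $\delta$ also determines $\sigma$ and $\gamma$.

Let $s\in\{+,-\}^{\N}$. We claim that $\F$ has gaps $\gamma_0,\gamma_1,\dots$ such that $\gamma_k$ is an $s_k$-predecessor of $\gamma_{k+1}$ for every $k$. Add a unary predicate for the left part of each $\gamma_k$. The requirements are then first-order. Any finitely many of them can be met in $\F$, by starting from an arbitrary gap $\gamma_n$ and taking predecessors. By compactness and the L\"owenheim--Skolem theorem, all of them hold in some countable folded tower, and this is isomorphic to $\F$.

The gap $\gamma_0$ determines $s$, and automorphisms preserve the predecessor relations. So there are $2^{\aleph_0}$ orbits of gaps. Every gap is the cut of some type in $S_1(\F)$, and conjugate types have conjugate cuts.
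\end{proof}

\subsection{A sequence with no indiscernible subsequence}

\begin{prop}\label{prop:nonint}
There is an infinite sequence in $\F$ with no infinite indiscernible subsequence. Consequently, $\F$ is not interpretable in a finitely homogeneous structure.
\end{prop}

\begin{proof}
Put $t(x,y,z)=g(x,y,y,z)$. We look for points $x_i^k$, $0\le k\le i$, such that for all $k\le i<j<l$,
\begin{equation}\label{eq:array}
t(x_i^k,x_j^k,x_l^k)\ \text{ equals $x_i^{k+1}$ if $i>k$, and is undefined if $i=k$.}
\end{equation}
By compactness and $\omega$-categoricity, it suffices to find them for indices up to a given $N$. We construct rows $x_k^k>\dots>x_N^k$ by downward induction on $k$, starting from any point $x_N^N$.

Given row $k+1$, choose a ball $B$ to the left of all its points. By (R1), choose $\eps_{k+1}>\dots>\eps_N$ in $E_B$ with $e_B(\eps_i,\eps_{i+1})=x_i^{k+1}$. Since the row decreases, $e_B(\eps_i,\eps_j)=x_i^{k+1}$ for all $i<j$. In the same way choose classes $K_{k+1}>\dots>K_N$ of $B$ with $d_B(K_i,K_j)=\eps_i$ for $i<j$. Pick $x_i^k\in K_i$ for $i>k$, and pick $x_k^k>B$. For $i>k$, \eqref{eq:array} holds by construction. For $i=k$ it holds because $B(x_k^k,x_j^k)\ne B=B(x_j^k,x_l^k)$.

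Define partial functions $t_k$ of $2k+1$ variables by $t_0(u)=u$ and
\[
t_{k+1}(u_0,\dots,u_{2k+2})=t\bigl(t_k(u_0,\dots,u_{2k}),\,t_k(u_1,\dots,u_{2k+1}),\,t_k(u_2,\dots,u_{2k+2})\bigr).
\]
They are definable without parameters. Let $i_0<\dots<i_{2k}$. By \eqref{eq:array} and induction on $k$, the value $t_k(x^0_{i_0},\dots,x^0_{i_{2k}})$ is defined if and only if $i_0\ge k$, and then it equals $x_{i_0}^k$.

Consider an infinite subsequence of $(x_i^0)_{i\in\N}$, with first index $k$. The function $t_{k+1}$ is undefined on its first $2k+3$ terms, but is defined on the $2k+3$ terms that follow the first one. So the subsequence is not indiscernible.

In a finitely homogeneous structure with finitely many named parameters, the type of a tuple is determined by the instances of finitely many atomic formulas. By Ramsey's theorem, every infinite sequence of $m$-tuples there has an infinite indiscernible subsequence. This property passes to interpretable structures, by choosing representatives.
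\end{proof}

Propositions~\ref{prop:cat}, \ref{prop:womin}, \ref{prop:orbits} and \ref{prop:nonint} prove Theorem~\ref{thm:B}.

\begin{remark}\label{rem:types}
The structure $\F$ has at least $2^n$ types over a suitable set of $2n$ points. Take disjoint balls $B_1<\dots<B_n$ with $B_i=B(a_i,b_i)$. By (R1), the partial map $x\mapsto g(a_i,b_i,a_i,x)$ sends a subset of $B_i$ onto $X_{>B_i}$. Let $F$ be the union of these $n$ maps. For each $S\subseteq\{1,\dots,n\}$, start from a point to the right of $B_n$ and take successive preimages in the balls $B_i$, $i\in S$, from right to left. We reach a point whose forward $F$-orbit visits exactly these balls. Different sets $S$ give different types.

Thus finite dp-rank does not imply polynomially many types over finite sets, even in a finite language and with algebraic closure of quadratic size. On the other hand, $\F$ is not a counterexample to the narrower form of the conjecture.
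\end{remark}

That narrower form is not decided here.

\begin{question}
Let $M$ be $\omega$-categorical with polynomially many types over finite sets. Does $\Aut(M)$ have finitely many orbits on $S_1(M)$? Is $M$ interpretable in a finitely homogeneous structure?
\end{question}

\end{document}
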